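\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{On short reductions of $E_1$ to complex structures and to positions in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Anisca, Ferenczi and Moreno: a) for each $1\le p<2$, the relation $E_1$ is Borel reducible to isomorphism between the complex structures of some subspace of $L_p$; b) for $1\le p<\infty$, $p\ne2$, it is Borel reducible to equivalence of positions of $\ell_p$ in $\ell_p$, and in $L_p$. The proof of a) uses no earlier estimate on complex structures. It rests on the growth of sums of weakly null vectors in $\ell_q$ and on one identity for $2\times2$ matrices.
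\end{abstract}

\section{Introduction}

Anisca, Ferenczi and Moreno \cite{AFM} proved that the complex structures on a real Banach space cannot always be classified by the orbits of a Polish group action, even when the space is a subspace of $L_p$, $1\le p<2$. The main purpose of this paper is to give a short and self-contained proof of their theorem (Theorem \ref{main}).

The rest of the introduction reviews earlier work and the facts on Borel reducibility that we need. Section 2 fixes the setting, gives a short proof of the companion theorem of \cite{AFM} on positions (Theorem \ref{positions}), and states the main theorem. Section 3 proves it, independently of the result on positions. We do not revisit the reductions of $E_0$ and of $E_{\max}$ to positions, which are also obtained in \cite{AFM}.

\subsection{Complex structures}

A \emph{complex structure} on a real Banach space $X$ is an operator $J$ with $J^2=-Id$. The rule $ix=Jx$ turns $X$, equivalently renormed if necessary, into a complex Banach space $X^J$. Bourgain \cite{Bou} showed by a random construction that $X^J$ need not be isomorphic to its conjugate $X^{-J}$. Kalton \cite{Ka} found an explicit example, and Anisca \cite{A} found examples inside $L_p$, $1\le p<2$. Anisca's spaces have two-dimensional unconditional decompositions, like those used in \cite{JLS,Bor,KT} to rule out local unconditional structure.

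The space of \cite{AFM} is an $\ell_p$-sum of Anisca's spaces. Each summand lies in a sum of five $\ell_q$ spaces, and the complex structures arise by conjugating some of the summands. The proof there imports from \cite{A} two estimates for block-diagonal operators. It then brings a given isomorphism into block-diagonal form by repeated extractions and perturbations.

We keep from \cite{A,AFM} the plan of the construction: weighted $\ell_q$-norms of the forms $u$, $v$, $u+v$, $u+iv$, with different exponents in different summands. The idea of testing an operator on sums of $N$ blocks, for several values of $N$, is also in these papers and in \cite{Ka}. The simplification lies in the choice of norms and in the estimate. We use four exponents, with weights $K^{-j^2}$, so that each form dominates the other three for one value of $N$. This forces a bounded operator into the conjugate space to send the kernel of each form nearly into the corresponding kernel. The four kernels have a non-real cross-ratio, so only the zero matrix can do this exactly; the identity (\ref{identity}) makes that quantitative. The argument applies directly to an arbitrary operator, so neither the estimates of \cite{A} nor the reduction to block-diagonal form is needed.

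\subsection{Positions}

Two embeddings $T,U\colon Y\to X$ with ranges of infinite codimension are \emph{in the same position}, written $T\sim U$, if $U=AT$ for some automorphism $A$ of $X$. The reduction of $E_1$ to positions of $\ell_p$ in \cite{AFM} goes through a uniform reduction of $E_0$ and a proposition of Castillo and Plichko \cite{CP}. We use instead the classical theorem that, for $1\le p<\infty$ and $p\neq2$, \emph{the space $\ell_p$ has an uncomplemented subspace isomorphic to $\ell_p$}. This is due to Rosenthal \cite{R} for $p>2$, to Bennett, Dor, Goodman, Johnson and Newman \cite{BDGJN} for $1<p<2$, and to Bourgain \cite{Bou1} for $p=1$. Such an input is unavoidable, because all complemented embeddings of $\ell_p$ into itself of infinite codimension are in the same position.

\subsection{Borel reducibility}

Let $E$ and $F$ be equivalence relations on standard Borel spaces. Then $E$ is \emph{Borel reducible} to $F$ if some Borel map $f$ satisfies $x\,E\,y\Leftrightarrow f(x)\,F\,f(y)$. The relation $E_1$ identifies two sequences of real numbers when they differ in only finitely many places. Kechris and Louveau \cite{KL} proved that $E_1$ is not Borel reducible to the orbit relation of any Borel action of a Polish group. The same then holds for every relation to which $E_1$ is Borel reducible.

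\section{Classification of positions and complex structures}

As in \cite{AFM}, sets of operators between separable spaces carry the Borel structure of the strong operator topology.

Fix a sequence $(K_n)_{n\ge1}$ of positive integers in which every positive integer occurs infinitely often. An element of $2^\N$ is determined by its restrictions to the sets $\{n:K_n=k\}$, $k\ge 1$, and each restriction ranges over a Cantor space, which is Borel isomorphic to $\R$. We may therefore regard $E_1$ as the following relation on $2^\N$:
\[
\alpha\,E_1\,\beta\iff \{K_n:\alpha(n)\ne\beta(n)\}\text{ is bounded}.
\]

\subsection{Complexity of positions}

\begin{thm}\label{positions}
Let $1\le p<\infty$, $p\ne2$, and let $X$ be $\ell_p$ or $L_p$. Then $E_1$ is Borel reducible to the relation $\sim$ between embeddings of $\ell_p$ into $X$ of infinite codimension.
\end{thm}

\begin{proof}
Let $S\colon\ell_p\to\ell_p$ be an embedding with uncomplemented range. Up to isomorphism, we may replace the domain $\ell_p$ by $Y=\ell_p(\ell_p)$ and the target $X$ by $Y\oplus_pY\oplus_pX$. The embeddings
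\[
T_\alpha\big((y_n)_n\big)=\big((Sy_n)_n,\ (K_n^{-\alpha(n)}y_n)_n,\ 0\big),\qquad \alpha\in2^\N,
\]
have infinite codimension and depend continuously on $\alpha$ for the strong operator topology. If $\alpha\,E_1\,\beta$, then multiplying the $n$-th coordinate of the middle summand by $K_n^{\alpha(n)-\beta(n)}$, for all $n$, defines an automorphism taking $T_\alpha$ to $T_\beta$.

Conversely, let $AT_\alpha=T_\beta$ with $A$ an automorphism, and suppose $\alpha(n)=1$, $\beta(n)=0$. Restrict this equation to the $n$-th coordinate of $Y$ and project onto the $n$-th coordinate of the middle summand. This gives $BS+K_n^{-1}C=Id$, where $B,C$ are operators on $\ell_p$ of norm at most $\|A\|$. If $K_n>\|A\|$, then $BS$ is invertible and $S(BS)^{-1}B$ is a projection onto $S(\ell_p)$, which is impossible. By symmetry, $K_n\le\max\{\|A\|,\|A^{-1}\|\}$ whenever $\alpha(n)\neq\beta(n)$. Hence $\alpha\,E_1\,\beta$.
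\end{proof}

\subsection{Complexity of complex structures}

Let $\mathcal C(X)$ be the standard Borel space of complex structures on a separable real space $X$. We write $J\simeq J'$ when $X^J$ and $X^{J'}$ are $\C$-linearly isomorphic, that is, when $J'=AJA^{-1}$ for some automorphism $A$ of $X$. The main theorem is the following.

\begin{thm}\label{main}
For every $1\le p<2$ there is a subspace $X$ of real $L_p$ such that $E_1$ is Borel reducible to $(\mathcal C(X),\simeq)$. Consequently $(\mathcal C(X),\simeq)$ is not Borel reducible to the orbit relation of a Polish group action.
\end{thm}

\section{The reduction to complex structures}

Fix $1\le p<2$. All sequence spaces in this section are complex.

\subsection{The construction}

Choose numbers $\eta_n>0$ with $1/\eta_n\in\N$ and $\frac12+4\sum_n\eta_n\le\frac1p$, and put
\[
\sigma_n=\frac12+4\sum_{m<n}\eta_m,\qquad \frac1{q_{n,j}}=\sigma_n+j\eta_n\quad(j=1,2,3,4).
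\]
The exponents $q_{1,1},\dots,q_{1,4},q_{2,1},\dots$ decrease strictly and lie in $(p,2)$. Let
\[
W_n=\ell_{q_{n,1}}\oplus_p\ell_{q_{n,2}}\oplus_p\ell_{q_{n,3}}\oplus_p\ell_{q_{n,4}},\qquad
W=\Big(\bigoplus_nW_n\Big)_{\ell_p}.
\]

The space $W$ embeds isometrically in $L_p$, by the usual argument with stable variables. For $p<q<2$, let $g_1,g_2,\dots$ be independent rotation-invariant complex $q$-stable variables with a common law. They lie in $L_p$, and $\sum_t\lambda_tg_t$ has the law of $\|\lambda\|_q\,g_1$ (see \cite[Chapter 2]{ST}). Thus $\lambda\mapsto\sum_t\lambda_tg_t$ and its real part are multiples of isometric embeddings of $\ell_q$ into complex and real $L_p$ respectively. Finally, $\ell_p(L_p)$ is isometric to $L_p$.

For a pair $(u,v)$ of scalars, or of sequences, set
\[
\varphi_1^\pm(u,v)=u\pm iv,\quad \varphi_2^\pm(u,v)=u+v,\quad \varphi_3^\pm(u,v)=u,\quad \varphi_4^\pm(u,v)=v.
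\]
Let $X_n^\pm$ be the space $\ell_{q_{n,3}}\times\ell_{q_{n,4}}$ with the equivalent norm
\[
\|x\|_\pm=\Big(\sum_{j=1}^4\big(K_n^{-j^2}\|\varphi_j^\pm(x)\|_{q_{n,j}}\big)^p\Big)^{1/p}.
\]
We identify $X_n^\pm$ with a subspace of $W_n$ by the isometry $x\mapsto(K_n^{-j^2}\varphi_j^\pm(x))_{j\le4}$. Coordinatewise conjugation is an antilinear isometry which exchanges $X_n^+$ and $X_n^-$. The two norms differ only in their first term, and
\[
\|u\mp iv\|_{q_{n,1}}\le\|u\|_{q_{n,3}}+\|v\|_{q_{n,4}}\le 2K_n^{16}\|(u,v)\|_\pm .
\]
Therefore
\begin{equation}\label{upper}
\|x\|_\mp\le3K_n^{15}\|x\|_\pm .
\end{equation}

Let $X$ be $(\bigoplus_nX_n^+)_{\ell_p}$, regarded as a real space. It is isometric to a subspace of real $L_p$. For $\alpha\in2^\N$ define $J_\alpha\in\mathcal C(X)$ by
\[
J_\alpha\big((x_n)_n\big)=\big((-1)^{\alpha(n)}\,i\,x_n\big)_n .
\]
The map $\alpha\mapsto J_\alpha$ is continuous for the strong operator topology. Let $X(\alpha)\subset W$ be the $\ell_p$-sum whose $n$-th summand is $X_n^+$ if $\alpha(n)=0$, and $X_n^-$ if $\alpha(n)=1$. Conjugating the coordinates $x_n$ with $\alpha(n)=1$ gives a $\C$-linear isometry of $X^{J_\alpha}$ onto $X(\alpha)$.

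\subsection{Sums of weakly null vectors}

All limits below are taken along a fixed free ultrafilter on $\N$. For a bounded sequence $\mathbf x=(x_t)_t$ in a Banach space and $N\in\N$, put
\[
\nu_N(\mathbf x)=\lim_{t_1}\cdots\lim_{t_N}\|x_{t_1}+\dots+x_{t_N}\| ,
\]
as in the theory of spreading models. Clearly $\nu_N(\mathbf x)\le N\nu_1(\mathbf x)$. In a finite $\ell_p$-sum, $\nu_N(\mathbf x)^p$ is the sum of the corresponding quantities for the components of $\mathbf x$. We include the proof of the following standard fact.

\begin{lem}\label{growth}
Let $\mathbf x$ be a weakly null sequence in a space $Z$, and let $p\le q<\infty$.
\begin{itemize}
\item[(i)] If $Z=\ell_q$, then $\nu_N(\mathbf x)=N^{1/q}\nu_1(\mathbf x)$.
\item[(ii)] If $Z=(\bigoplus_r\ell_{q_r})_{\ell_p}$ with $p\le q_r\le q$ for all $r$, then $\nu_N(\mathbf x)\ge N^{1/q}\nu_1(\mathbf x)$.
\end{itemize}
\end{lem}

\begin{proof}
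In case (ii), disjointly supported vectors $x=(x^r)_r$ and $y=(y^r)_r$ satisfy
\[
\|x+y\|^p\ge\sum_r\big(\|x^r\|^q+\|y^r\|^q\big)^{p/q}\ge\big(\|x\|^q+\|y\|^q\big)^{p/q},
\]
by $q_r\le q$ and the triangle inequality in $\ell^2_{q/p}$. In case (i) the two ends are equal. If $y$ is finitely supported, the restriction of $x_t$ to the support of $y$ tends to $0$ in norm. Hence
\[
\lim_t\|y+x_t\|^q\ge\|y\|^q+\nu_1(\mathbf x)^q,
\]
with equality in case (i). By density this holds for all $y\in Z$. Apply it $N$ times.
\end{proof}

\subsection{The lower estimate}

\begin{pr}\label{lower}
Let $T\colon X_n^+\to W$ be $\C$-linear, with $\|x\|\le\|Tx\|\le D\|x\|$ for all $x$. If the $W_n$-component of $T$ takes its values in $X_n^-$, then $K_n\le40D$. The same holds with $X_n^+$ and $X_n^-$ exchanged.
\end{pr}

\begin{proof}
The second assertion follows from the first, applied to $x\mapsto\overline{T\bar x}$. Write $K,\sigma,\eta,q_j$ for $K_n,\sigma_n,\eta_n,q_{n,j}$, and let $(e_t)_t$ be the unit vector basis. For $z=(\lambda,\mu)\in\C^2$, the sequence $\mathbf e(z)=(\lambda e_t,\mu e_t)_t$ is weakly null in $X_n^+$, and
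\begin{equation}\label{source}
\nu_N(\mathbf e(z))^p=\sum_{j=1}^4\big(K^{-j^2}N^{1/q_j}\,|\varphi_j^+(z)|\big)^p .
\end{equation}
The hypothesis on $T$ gives $\nu_N(\mathbf e(z))\le\nu_N(T\mathbf e(z))\le D\nu_N(\mathbf e(z))$.

Split the weakly null sequence $T\mathbf e(z)$ into three parts: its component $\mathbf h(z)$ in $\bigoplus_{m<n}W_m$, its component $(R_tz)_t$ in $X_n^-$, and its component $\mathbf g(z)$ in $\bigoplus_{m>n}W_m$. Each $R_t\colon\C^2\to X_n^-$ is $\C$-linear. Put
\[
f_j(z)=\lim_t\|\varphi_j^-(R_tz)\|_{q_j}.
\]

\medskip\noindent\emph{Step 1: the other summands.}
By Lemma \ref{growth}(ii) and (\ref{source}),
\[
N^{1/q_{n+1,1}}\,\nu_1(\mathbf g(z))\le D\nu_N(\mathbf e(z))=O(N^{1/q_4}).
\]
Since $q_{n+1,1}<q_4$, we get $\nu_1(\mathbf g(z))=0$, as in Pitt's theorem. So $\nu_N(\mathbf g(z))=0$ for all $N$, and Lemma \ref{growth}(i) gives
\begin{equation}\label{target}
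\nu_N(T\mathbf e(z))^p=\nu_N(\mathbf h(z))^p+\sum_{j=1}^4\big(K^{-j^2}N^{1/q_j}f_j(z)\big)^p .
\end{equation}
The sequence $\mathbf h(z)$ lies in a finite $\ell_p$-sum of spaces $\ell_q$ with $1/q\le\sigma$. By Lemma \ref{growth}(i) again,
\begin{equation}\label{head}
\nu_N(\mathbf h(z))\le N^\sigma\nu_1(\mathbf h(z))\le DN^\sigma\nu_1(\mathbf e(z)).
\end{equation}

\medskip\noindent\emph{Step 2: one value of $N$ for each form.}
Consider the integers $N_j=K^{2j/\eta}$, and let $M_j=K^{-j^2}N_j^{1/q_j}$. Since $1/q_l-1/q_j=(l-j)\eta$,
\begin{equation}\label{peak}
K^{-l^2}N_j^{1/q_l}=K^{-(l-j)^2}M_j\le M_j/K\qquad(l\ne j).
\end{equation}
If both coordinates of $z$ have modulus at most $1$, then $|\varphi_l^+(z)|\le2$ for all $l$. Comparing (\ref{source}) and (\ref{target}) at $N=N_j$, we obtain
\[
M_jf_j(z)\le D\nu_{N_j}(\mathbf e(z))\le DM_j\big(|\varphi_j^+(z)|+6/K\big).
\]
The vectors
\[
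z_1=(1,i),\quad z_2=(1,-1),\quad z_3=(0,1),\quad z_4=(1,0)
\]
satisfy $\varphi_j^+(z_j)=0$ and $|\varphi_j^+(z_4)|\le1$. Hence
\begin{equation}\label{small}
f_j(z_j)\le6D/K\quad\text{and}\quad f_j(z_4)\le7D\qquad(j=1,2,3,4).
\end{equation}

\medskip\noindent\emph{Step 3: the identity.}
Fix $t$ and write $R_t(\lambda,\mu)=(\lambda a+\mu b,\lambda c+\mu d)$, where $a,b,c,d$ are sequences. The four sequences $w_j=\varphi_j^-(R_tz_j)$ are
\[
w_1=a+d+ib-ic,\qquad w_2=a-d-b+c,\qquad w_3=b,\qquad w_4=c .
\]
Since $\varphi_1^-(R_tz_4)=a-ic$, we have
\begin{equation}\label{identity}
2\,\varphi_1^-(R_tz_4)=w_1+w_2+(1-i)w_3-(1+i)w_4 .
\end{equation}
This is where the change of sign from $X_n^+$ to $X_n^-$ is used. Take $\ell_{q_1}$-norms, use $\|w_j\|_{q_1}\le\|w_j\|_{q_j}$, and pass to the limit in $t$. By (\ref{small}),
\begin{equation}\label{first}
f_1(z_4)\le(1+\sqrt2)\,6D/K\le15D/K .
\end{equation}

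\medskip\noindent\emph{Step 4: conclusion.}
Take $z=z_4$ and $N=N_1$. Since $\varphi_1^+(z_4)=1$, formula (\ref{source}) gives $\nu_{N_1}(\mathbf e(z_4))\ge M_1$. It also gives $\nu_1(\mathbf e(z_4))\le3/K$. As $N_1^\sigma=M_1/K$, the right side of (\ref{head}) is at most $3DM_1/K^2$. In (\ref{target}), bound the term $j=1$ by (\ref{first}), and the terms $j=2,3,4$ by (\ref{peak}) and (\ref{small}). The result is
\[
M_1\le\nu_{N_1}(T\mathbf e(z_4))\le M_1\Big(\frac{3D}{K^2}+\frac{15D}K+3\cdot\frac{7D}K\Big)\le\frac{40D}{K}\,M_1 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that the Borel map $\alpha\mapsto J_\alpha$ is a reduction. Recall that $X^{J_\alpha}$ is $\C$-linearly isometric to $X(\alpha)$.

Suppose that $K_n\le k$ whenever $\alpha(n)\ne\beta(n)$. By (\ref{upper}), the formal identity between $X(\alpha)$ and $X(\beta)$ has norm at most $3k^{15}$ in both directions. Thus $J_\alpha\simeq J_\beta$.

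Conversely, let $T\colon X(\alpha)\to X(\beta)$ be a $\C$-linear isomorphism, or merely an isomorphic embedding. After scaling, $\|x\|\le\|Tx\|\le D\|x\|$ for some $D$ and all $x$. If $\alpha(n)\ne\beta(n)$, then Proposition \ref{lower} applies to the restriction of $T$ to the $n$-th summand and gives $K_n\le40D$. Thus $\alpha\,E_1\,\beta$.

The last assertion of the theorem follows from the theorem of Kechris and Louveau.
\end{proof}

\end{document}
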